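# Optimal synchronizability of weighted networks with assigned degrees and degree mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well a network of oscillators with degree normalized coupling can synchronize when its degree distribution is assigned and its mean degree $d$ is large. We show that the largest attainable spectral gap is $\lambda_2=1-(c_*+o(1))/\sqrt d$, where $c_*<2$ is given by an explicit minimization over two numbers. Every network attaining this value is disassortative. For this coupling, this proves the conjecture that negative degree correlation emerges when synchronizability is optimized. We then find the least eigenratio of locally tree-like networks as a function of the correlation of inverse degrees. It improves as this correlation decreases to $-2/\sqrt d$, and deteriorates beyond that point. Its minimum is $1+4/\sqrt d+(8-4\kappa+o(1))/d$, where $\kappa$ measures the heterogeneity of the degrees. For power laws with exponent $\gamma>2+2\sqrt2$, reaching this minimum forces Newman's coefficient to be negative. For $4<\gamma<2+2\sqrt2$ it does not.

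## 1 Introduction

Many physical and biological systems consist of oscillating units whose ability to lock onto a common motion depends on their wiring. A standard model places $N$ identical oscillators on the nodes of a simple graph:
$$\dot X_i=F(X_i)-\sigma\sum_{j=1}^N\mathcal L_{ij}\,\Gamma(X_j).\tag{1}$$
Here $F$ is the individual dynamics, $\Gamma$ the output function and $\sigma$ the coupling strength. Let $A$ be the adjacency matrix and $D$ the diagonal matrix of the degrees $k_i$. Throughout this paper
$$\mathcal L=I-P,\qquad P=D^{-1}A.$$
This is the case $\beta=1$ of the couplings $D^{-\beta}(D-A)$, which Motter, Zhou & Kurths (2005) found to be the most favourable.

The degrees leave much of the wiring undetermined. In particular, they do not fix the correlation $r$ between the degrees at the two ends of an edge (Newman 2002). A network with $r<0$ is called disassortative.

Di Bernardo, Garofalo & Sorrentino (2005) observed numerically that lowering $r$ improves synchronizability, with and without weights, and supported this with a mean field estimate of the Cheeger constant. Annealing experiments on unweighted networks led them to conjecture that disassortativity emerges when synchronizability is optimized at fixed degrees. For $\beta=1$, they left open the effect of correlation on the largest eigenvalue of $\mathcal L$.

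Our aim is to solve the underlying optimization problem for $\beta=1$ and large mean degree. We determine the optimal eigenvalues, construct networks that attain them, and prove that all such networks are negatively correlated. We also locate the point at which further disassortativity becomes harmful.

Sec. 2 recalls the spectral criteria and earlier results. Sec. 3 treats the spectral gap and Sec. 4 the eigenratio. Sec. 5 applies the results to scale free networks.

## 2 Effects of the degrees on the network synchronizability

### 2.1 The spectral criteria

Let $0=\lambda_1\le\lambda_2\le\dots\le\lambda_N\le2$ be the eigenvalues of $\mathcal L$. The synchronous state of (1) is linearly stable when the Master Stability Function is negative at $\sigma\lambda_2,\dots,\sigma\lambda_N$ (Pecora & Carroll 1998). If that function is negative on a half line, one wants to maximize $\lambda_2$. If it is negative on a bounded interval, one wants to minimize the eigenratio $R=\lambda_N/\lambda_2$ (Barahona & Pecora 2002). We also consider
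$$\mu=\max_{i\ge2}|1-\lambda_i|,$$
which governs the synchronization of maps coupled through $P$ (Jost & Joy 2002).

### 2.2 Synchronizability of degree correlated networks

For random networks, Motter et al. (2005) obtained the approximation $R\approx(1+2/\sqrt d)/(1-2/\sqrt d)$. Chavez et al. (2006) found numerically that the best degree mixing depends on the weights, and that minimizing $r$ can destabilize synchrony. For the unweighted Laplacian, Donetti, Hurtado & Muñoz (2008) proved an upper bound on $\lambda_2$ proportional to $1-r$. Their numerically optimized networks were disassortative, though not maximally so. Atay, Bıyıkoğlu & Jost (2006) showed that degree statistics alone do not determine synchronizability. We therefore ask for the best value compatible with those statistics.

For large $d$-regular graphs, the Alon–Boppana theorem gives $1-\lambda_2\ge2\sqrt{d-1}/d-o(1)$ (Nilli 1991). Young (2022) showed that this can fail for irregular graphs of mean degree $d$. Substitutes were given by Young (2022), Chung (2016) and Wang & Zhang (2022). Among those involving only the degrees, the strongest has main term
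$$2\sum_ik_i\sqrt{k_i-1}\Big/\sum_ik_i^2.\tag{2}$$
Theorem 1 below replaces (2) by the sharp constant at large degree. We know of no earlier determination of this constant, or proof that the optimal networks must be disassortative.

### 2.3 Networks with an assigned degree profile

Let $d$ be the mean degree, and put
$$w_i=k_i/d,\qquad g_i=1/w_i,\qquad q_i=k_i/(Nd),\qquad\langle f\rangle=\sum_iq_if_i.$$
Then $\langle g\rangle=1$. The operator $P$ is self-adjoint for the inner product $\langle ff'\rangle$, whose norm we write $\|\cdot\|$.

A *family* is a sequence of networks, or of degree sequences, such that:

- $d\to\infty$ and $\ln N\ge d$;
- $w_i\ge w_0$ for a constant $w_0>0$;
- the law of $w$ under $q$ converges weakly to a probability law $\nu$, the *profile*, which is not a point mass.

Asymptotic notation refers to this sequence, and $\mathbb E$, Var and Cov refer to the limit law. By tightness, any $o(N)$ nodes have $q$-measure $o(1)$. We measure heterogeneity by
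$$\kappa=\operatorname{Var}g=\lim\frac dN\sum_i\frac1{k_i}-1>0.$$

A function $f(w)$ is *admissible* if it is continuous, strictly monotone, and $\langle f^2\rangle\to\mathbb Ef^2<\infty$. Let $\hat f$ be $f$ centred and scaled to norm one. The correlation of $f$ across an edge is $r_f=\langle\hat fP\hat f\rangle$. Newman's coefficient is $r=r_w$. It is known to degenerate for heavy tails (Litvak & van der Hofstad 2013), whereas the inverse degree $g$ is always admissible. The Rayleigh principle gives
$$1-\lambda_N\le r_f\le1-\lambda_2.\tag{3}$$

## 3 Effects of degree correlation on the spectral gap

### 3.1 Network construction

Our networks come from random lifts. Let $B$ be a symmetric $p\times p$ matrix of nonnegative integers, and take $p$ classes of $M$ nodes, with $M$ even. Join classes $a\ne b$ by $B_{ab}$ random bijections, and put $B_{aa}$ random perfect matchings in class $a$. All choices are uniform and independent.

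We use the main theorem of Bordenave & Collins (2019) in the following form. Give the edges fixed symmetric weights depending only on the classes of their ends. As $M\to\infty$, the norm of the weighted adjacency matrix on vectors with zero sum in each class converges in probability to the norm of the corresponding operator on the universal cover.

**Lemma 1.** *Let $y_a>0$ and $W_a>1/y_a+(By)_a$ for all $a$. For all large even $M$, some lift is simple and satisfies*
$$|f^TAf|\le\sum_aW_a\sum_{i\in a}f_i^2$$
*whenever $f$ has zero sum in each class. It can be chosen with $o(M)$ nodes on cycles up to any fixed length.*

*Proof.* Root each covering tree. For a node $i$ with child $j$, use $2|f_if_j|\le y_jf_i^2+f_j^2/y_j$. Summing over the edges shows that $W^{-1/2}AW^{-1/2}$ has norm less than one on the cover. (This is a standard estimate; compare Lehner 1999.) By the cited theorem, the stated inequality holds with probability tending to one.

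The number of repeated edges is asymptotically Poisson with fixed mean, and the expected number of cycles of each length is bounded (see Wormald 1999, Bordenave & Collins 2019). So all the requirements hold together with positive probability. ∎

We obtain $B$ from a real symmetric matrix $B^0\ge0$ with integer row sums, by rounding down the off-diagonal entries and adding the losses to the diagonal. This preserves row sums, and each row of $B-B^0$ has absolute sum less than $2p$.

### 3.2 Networks with the largest spectral gap

For $t\ge0$, define
$$H(t)=\min\{\mathbb E[g/\xi]:\ \xi>0,\ \mathbb E\xi=1,\ |\xi-1|\le t\},$$
where $\xi$ ranges over random variables jointly distributed with $w$. The minimizer $\xi_t$ is $\theta\sqrt g$ clipped to $[1-t,1+t]$, with $\theta>0$ chosen so that $\mathbb E\xi_t=1$. Indeed,
$$\frac g\xi-\frac g{\xi_t}+\frac{\xi-\xi_t}{\theta^2}=\frac{g(\xi-\xi_t)^2}{\xi\xi_t^2}+\Big(\frac1{\theta^2}-\frac g{\xi_t^2}\Big)(\xi-\xi_t),$$
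and the last term is nonnegative. Every competitor therefore satisfies
$$\mathbb E[g/\xi]-H(t)\ge(1+t)^{-3}\,\mathbb E[g(\xi-\xi_t)^2].\tag{4}$$

The optimal constant is
$$c_*=\min\Big\{m+\frac{H(t)}m:\ m>0,\ t\ge0,\ m^2t^2\le1-H(t)\Big\}.\tag{5}$$
The function $H$ is convex and $1/(1+t)\le H\le1$, so it is continuous. Cauchy–Schwarz gives $H\ge(\mathbb E\sqrt g)^2$. Hence the sublevel sets in (5) are compact and the minimum exists.

Taking $\xi=1+t(g-1)/\|g-1\|_\infty$ shows that $1-H(t)$ is at least a positive multiple of $t$ for small $t$. Then $m=1$ is feasible, and so
$$2\,\mathbb E\sqrt g\le c_*<2.\tag{6}$$

For a minimizer $(m,t)$ we have $H(t)<1$ by (6). Put
$$x_*=m\xi_t,\qquad y_*=g/x_*,\qquad\varphi=\frac{x_*-m}{\sqrt{1-H(t)}}.$$
These are bounded continuous functions of $w$, and $\varphi$ is nonincreasing and not almost surely constant. The definitions give $\mathbb E[\varphi y_*]=\sqrt{1-H(t)}$ and
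$$|\varphi|\le1,\qquad\mathbb E\varphi=0,\qquad x_*+\mathbb Ey_*-\varphi\,\mathbb E[\varphi y_*]=c_*.\tag{7}$$
The optimal wiring will join nodes of rescaled degrees $w,w'$ at $1-\varphi(w)\varphi(w')$ times the uncorrelated rate.

**Theorem 1.**

*(a) Every family of networks satisfies $\lambda_2\le1-(c_*-o(1))/\sqrt d$. If $\liminf r_g\ge0$, then $c_*$ may be replaced by $2$.*

*(b) There is a function $N_0$ with the following property. Every family of degree sequences with even sums, $N\ge N_0(d)$ and $k_{\max}\le N^{1/4}$ is realized by simple graphs with $\lambda_2=1-(c_*+o(1))/\sqrt d$.*

*(c) If a family attains this value and $f$ is admissible, then, for some minimizer of (5),*
$$\limsup r_f\le-\frac{\operatorname{Cov}(f,\varphi)^2}{\operatorname{Var}f}<0.$$

In particular, for the degree sequences in (b), every network maximizing $\lambda_2$ is eventually disassortative, with correlation bounded away from zero.

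### 3.3 An analytical bound

Let $U$ be a set of nodes of degree at most $d^2$. Let $T$ be the universal covering forest of the subgraph induced on $U$. Each node of $T$ keeps the value $k_i$ of its image in the whole network. Define
$$\rho_U=\sup_f\frac{f^TA_Tf}{\sum_ik_if_i^2},$$
over finitely supported $f$ on $T$.

We need two standard tools. The first is the comparison with the universal cover, which goes back to Greenberg (1995). The second is the resolvent recursion on a tree, known as the cavity method (see Rogers et al. 2010).

**Lemma 2.** *We have $1-\lambda_2\ge(1-d^{-2/3})\rho_U-O(e^{-d/2})$. If $U$ spans no odd cycle of length at most $d$, the same bound holds for $\lambda_N-1$.*

*Proof.* Let $\ell=\lceil d^{2/3}\rceil$, root the trees, and take a test function $f\ge0$. Group the edges by depth modulo $\ell$, and delete the group contributing least to $f^TA_Tf$. Some remaining component has quotient at least $1-1/\ell$ times that of $f$. Its depth is less than $\ell$.

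Let $\psi_i^2$ be the sum of $f^2$ over the copies of $i$ in this component, with $\psi_i\ge0$. By Cauchy–Schwarz, the quotient $\langle\psi P\psi\rangle/\|\psi\|^2$ is at least that of the component. The support of $\psi$ lies in a ball of radius $\ell-1$ in $U$, whose $q$-measure is at most $d^{2\ell+1}/N=O(e^{-d/2})$. The first claim follows from
$$\langle\psi P\psi\rangle\le(1-\lambda_2)\|\psi\|^2+2\langle\psi\rangle^2.$$
Under the extra hypothesis the ball is bipartite. Reversing the sign of $\psi$ on one side gives the second claim. ∎

**Lemma 3.** *For $\rho>\rho_U$, there are numbers $z_i\ge(\rho-\rho_U)k_i$ for $i\in U$, and $\tau_{ji}>0$ for adjacent $i,j\in U$, such that*
$$\rho k_i=z_i+\sum_{j\sim i,\ j\in U}\tau_{ji},\qquad\tau_{ji}=\frac1{z_j+\tau_{ij}}.\tag{8}$$

*Proof.* On $T$, the bounded operator $Q=\rho D-A_T$ is at least $(\rho-\rho_U)D$. Put $1/z_i=(Q^{-1})_{ii}$. Delete the edge $ij$, restrict $Q$ to the branch containing $j$, and let $\tau_{ji}$ be the $jj$ entry of the inverse. These numbers depend only on the images of $i$ and $j$ in $U$. The Schur complement formula gives (8). ∎

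*Proof of Theorem 1(a).* Suppose that $\sqrt d(1-\lambda_2)\to c_0<\infty$ along a subsequence. Let $U$ contain all nodes of degree at most $d^2$, so that $q(U)\to1$. Fix $\varepsilon>0$, and put $c=c_0+2\varepsilon$ and $\rho=c/\sqrt d$. By Lemma 2, eventually $\rho-\rho_U\ge\varepsilon/\sqrt d$.

Set $x_i=\sqrt d\,z_i/k_i$ on $U$, set $x_i=c$ elsewhere, and let $y=g/x$. Then $\varepsilon\le x\le c$. Since $z_i\ge\varepsilon w_0\sqrt d$ and $\tau_{ij}\le1/z_i$, we have $\sqrt d\,\tau_{ji}=y_j(1+O(1/d))$. Thus (8) yields
$$\|x+Py-c\|\to0.$$
Pass to a subsequence on which the joint law of $(w,x)$ converges. In the limit, $\mathbb Ex+\mathbb Ey=c$.

Define $Kf=\langle f\rangle-Pf$. Then $Ky=x-\langle x\rangle+o(1)$ in norm, and $K+|1-\lambda_2|I$ is positive semidefinite. In particular,
$$\omega^2:=\lim\langle yKy\rangle=1-\mathbb Ex\,\mathbb Ey\ge0.$$
Cauchy–Schwarz for this semidefinite form gives, for any $f$ of bounded norm,
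$$\big\langle f\,(x-\langle x\rangle)\big\rangle^2\le\omega^2\langle fKf\rangle+o(1).\tag{9}$$

The key step is to apply (9) to indicators. The entries of $P$ are nonnegative, so $\langle1_VK1_V\rangle\le q(V)^2$ for every set $V$. Take $V=\{\pm(x-\langle x\rangle)>\omega'\}$ with $\omega'>\omega$. Then (9) forces $q(V)\to0$. Hence $|x-\mathbb Ex|\le\omega$ almost surely in the limit.

Put $m=\mathbb Ex$, $t=\omega/m$ and $\xi=x/m$. Then $\xi$ is a competitor for $H(t)$, and
$$m^2t^2=1-\mathbb E[g/\xi]\le1-H(t).$$
So $(m,t)$ is feasible in (5), and
$$c_0+2\varepsilon=m+\frac{\mathbb E[g/\xi]}m\ge m+\frac{H(t)}m\ge c_*.\tag{10}$$

If $\liminf r_g\ge0$, then $\langle gKg\rangle\le o(1)$, and (9) gives $\mathbb E[gx]=\mathbb Ex$. In that case $c=\mathbb E[g(x+1/x)]\ge2$. Letting $\varepsilon\to0$ proves both claims. ∎

### 3.4 Attaining the bound with assigned degrees

*Proof of Theorem 1(b).* We split the half-edges of each node into pieces, wire the pieces by Lemma 1, and merge them again. The last step uses the familiar fact that merging nodes only restricts the available test functions (Chung 1997).

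*Splitting.* Let $n=\lfloor\ln d\rfloor$, and let $M$ be the largest even integer not exceeding $N/n$. In order of increasing degree, form $n-1$ groups of $M$ nodes. Call the remaining nodes *free*; there are between $M$ and $M+2n$ of them. Each node of group $a$ gets one *main* piece, whose size $h_a$ is the least degree in that group.

All other half-edges are *surplus*. Write their number as $\delta Nd$. The surplus within the groups telescopes to at most $M$ times the least free degree. Thus $\delta\le2q(\text{free nodes})\to0$.

Put $\varepsilon=\max(\delta^{1/3},1/n)$, and choose a power of two $\Lambda\in(\varepsilon d/2,\varepsilon d]$. Divide the surplus as follows.

1. At each free node, reserve one piece of each size $1,2,4,\dots,\Lambda$.
2. Cut the remaining surplus of every node into pieces of size $\Lambda$ and at most one piece of each smaller power of two.
3. For $\ell=\Lambda,\Lambda/2,\dots,2$ in turn, halve fewer than $M$ reserved pieces of size $\ell$, so that $M$ divides the number of surplus pieces of that size.
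4. Declare fewer than $M$ pieces of size one *spare*, so that $M$ divides the number of the others.

The number of spare pieces is even. Node $i$ has at most $k_i/\Lambda$ surplus pieces of size $\Lambda$, and at most four of each smaller size. The pieces that are not spare form $p=O(n^2)$ classes of $M$ pieces of equal size: the main classes and the surplus classes. Write $h_a$ for the size in any class $a$, and $h=\sum_ah_a$. Since $\delta\to0$, the law of $h_a/d$ under the weights $h_a/h$ tends to $\nu$.

*Wiring.* On main classes put $\varphi_a=\varphi(h_a/d)$ and $y_a=y_*(h_a/d)/\sqrt d$. On surplus classes put $\varphi_a=0$, with $y_a=\varepsilon^{-2}d^{-1/2}$ if $h_a=\Lambda$, and $y_a=h_a^{-1/2}$ otherwise. Eventually all $y_a\le1$. By shifting and rescaling, change the $\varphi_a$ uniformly by $o(1)$ so that $\sum_ah_a\varphi_a=0$ and $|\varphi_a|\le1$. Then
$$B^0_{ab}=h_ah_b(1-\varphi_a\varphi_b)/h$$
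is nonnegative and has row sums $h_a$. Round it to $B$, and apply Lemma 1 with
$$W_a=\lceil1/y_a+(B^0y)_a+2p\rceil.$$
The integers $p,h_a,W_a$ are bounded in terms of $d$. A single threshold $N_0(d)$ therefore covers all cases.

We now estimate the weights. The surplus classes contribute
$$O\big(\delta\varepsilon^{-2}d^{-1/2}+\sqrt\Lambda/d\big)=o(d^{-1/2})$$
to $\sum_bh_by_b/h$. Hence, uniformly in $a$,
$$(B^0y)_a=h_a\big(\mathbb Ey_*-\varphi_a\mathbb E[\varphi y_*]+o(1)\big)/\sqrt d.$$
On a main class, $1/y_a=h_ax_*(h_a/d)/\sqrt d$. Over the surplus pieces of node $i$, the terms $1/y_a$ sum to
$$O\big(\varepsilon^2\sqrt d\,k_i/\Lambda+\sqrt\Lambda\big)=o(k_i/\sqrt d).$$
Node $i$ has $O(nk_i/d)$ pieces, so the terms $2p$ and the ceilings also contribute $o(k_i/\sqrt d)$. Give the spare pieces the same weight as the other pieces of size one. By (7) and $\mathbb Ey_*\le c_*$,
$$\sum_{\text{pieces }\pi\text{ of }i}W_\pi\le(c_*+o(1))\,k_i/\sqrt d.\tag{11}$$

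Decompose a function $f$ on the lift into its class averages and a remainder. The form of $B^0$ controls the averages, and Lemma 1 controls the remainder. This gives
$$f^TAf\le\frac{(\sum_\pi h_\pi f_\pi)^2}{Mh}+\sum_\pi W_\pi f_\pi^2.\tag{12}$$

*Merging.* Match the spare pieces among themselves, and identify all pieces of each node. The resulting multigraph has the assigned degrees.

Let $\sum_ik_if_i=0$, and give each piece the value of its owner. The sum inside the square in (12) is then minus the sum of $f$ over the spare pieces. So that term is at most $\sum_{\rm spare}f_\pi^2$, and the same holds for the contribution of the added matching. Spare pieces have weight at least two, so (11) gives $1-\lambda_2\le(c_*+o(1))/\sqrt d$.

It remains to make the graph simple. We may exchange the owners of two main pieces of one class, or of two surplus pieces of equal size. This preserves the degrees and the estimate. Each piece lies in a set of at least $M$ mutually exchangeable pieces.

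Call two pieces of one node a *bad pair* if they have neighbours with a common owner. Choose the ownership to minimize first the number of loops and then the number of bad pairs. Let $\pi$ be a piece of node $i$. The nodes within distance two of $i$ own at most $3k_{\max}^3<M$ pieces. Hence $\pi$ can be exchanged with a piece of a node $i'$ at distance at least three.

This exchange creates no loop and removes any loop at $\pi$, so by minimality there are no loops. Since $i$ and $i'$ have no common neighbour, it then creates no bad pair and removes those containing $\pi$. So there are no bad pairs either, and the graph is simple. Part (a) gives the reverse bound on $\lambda_2$. ∎

### 3.5 Disassortativity as a consequence of optimality

*Proof of Theorem 1(c).* Pass to a subsequence on which $r_f$ tends to its upper limit $\bar r$, and run the proof of (a) with $c_0=c_*$. Admissibility makes $f$ uniformly integrable. For each $\varepsilon$, (9) therefore gives
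$$m^2\operatorname{Cov}(f,\xi)^2\le-\bar r\,\omega^2\operatorname{Var}f.\tag{13}$$

By (10), along some sequence $\varepsilon\to0$ the pair $(m,t)$ tends to a minimizer $(m_0,t_0)$, and $\mathbb E[g/\xi]-H(t)\to0$. Thus $\omega^2\to1-H(t_0)$, and (4) gives $\xi-\xi_t\to0$ in probability. Applying (4) at the larger of $t$ and $t_0$ also gives $\xi_t\to\xi_{t_0}$ in probability.

These variables are uniformly bounded, so (13) becomes $\operatorname{Cov}(f,\varphi)^2\le-\bar r\operatorname{Var}f$. The covariance is nonzero because $f$ is strictly monotone and $\varphi$ is monotone and nonconstant. ∎

## 4 Effects of degree correlation on the eigenratio

By (3) and Theorem 1(c), the networks with the best $\lambda_2$ have $\lambda_N$ bounded away from one. Minimizing $R$ is therefore a different problem, and it calls for a weaker correlation.

### 4.1 The optimal amount of disassortativity

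Call a family *tree-like* if deleting at most $N/d$ nodes removes all odd cycles of length at most $d$. This includes locally tree-like ensembles when $N\to\infty$ before $d$.

A *block sequence* consists of $p=o(\sqrt d)$ degrees $h_1,\dots,h_p$, not necessarily distinct, each repeated an even number $M$ of times. Every profile is a limit of block sequences, obtained by discretizing the quantiles of the degree distribution.

Below, a *least value* is a lower bound for every family of the stated kind with profile $\nu$. It is attained by tree-like realizations of any block sequences with that profile, provided $M$ is large enough.

**Theorem 2.**

*(a) Among tree-like families with $\sqrt d\,r_g\to s$, the least eigenratio is*
$$R=\begin{cases}1+\dfrac4{\sqrt d}+\dfrac{8+2\kappa s+o(1)}d,&|s|\le2,\\[2mm]1+\dfrac{2+|s|+o(1)}{\sqrt d},&|s|>2.\end{cases}$$

*(b) The least $R$ over all tree-like families, and the least $\mu$ over all families, are*
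$$R=1+\frac4{\sqrt d}+\frac{8-4\kappa+o(1)}d,\qquad\mu=\frac2{\sqrt d}-\frac{2\kappa+o(1)}d.$$
*Attaining either minimum forces $\sqrt d\,r_g\to-2$.*

*(c) Let $f$ be admissible, and let $\alpha$ be the correlation of $f$ and $g$ under $\nu$. For a family attaining either minimum, all limit points of $\sqrt d\,r_f$ lie in $[-2,\,2-4\alpha^2]$. On block sequences for which $f$ is admissible, every point of this interval occurs.*

### 4.2 Bounds on the extreme eigenvalues

Write $\rho_s=2/\sqrt d+\kappa s/d$.

**Lemma 4.** *If $\mu=O(d^{-1/2})$ and $\sqrt d\,r_g\to s$, then $1-\lambda_2\ge\rho_s-o(1/d)$. For tree-like families, also $\lambda_N-1\ge\rho_s-o(1/d)$.*

*Proof.* Obtain $U$ by deleting the nodes of degree above $d^2$ and, in the tree-like case, the nodes specified in the definition. At most $2N/d$ nodes are deleted. Put $u=g1_U$ and $v=Pu$. Then
$$\langle u\rangle=1-O(1/d),\qquad\langle uv\rangle=\langle gPg\rangle+O(1/d),\qquad\|v-1\|=O(d^{-1/2}).$$

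Take $\rho=\rho_U+d^{-2}$, which is $O(d^{-1/2})$ by Lemma 2. Multiply the first equation of (8) by $u_i$ and sum over $U$:
$$\rho\langle u\rangle=\frac1{Nd}\sum_{j\in U}\Big[g_jz_j+\sum_{i\sim j,\ i\in U}\frac{u_i}{z_j+\tau_{ij}}\Big].$$
In the inner sum, $\sum_iu_i=k_jv_j$, and $\sum_iu_i\tau_{ij}\le\rho k_j/w_0$ by (8). If $v_j\ge1/2$, Jensen's inequality shows that the bracket is at least
$$g_jz_j+\frac{k_jv_j}{z_j+2\rho/w_0}\ge2\sqrt{d\,v_j}-\frac{2\rho}{w_0^2}.$$
The other brackets are positive.

For all $v\ge0$ we have $2\sqrt v\,1_{v\ge1/2}\ge1+v-6(v-1)^2$. Consequently
$$\sqrt d\,\rho\ge\langle u\rangle+\langle uv\rangle-O(1/d)=2+\kappa s/\sqrt d+o(d^{-1/2}).$$
Lemma 2 completes the proof. ∎

*Proof of the bounds in Theorem 2.* The trace of $\mathcal L$ gives $\lambda_2\le N/(N-1)\le\lambda_N$. Hence $R-1=O(d^{-1/2})$ implies $\mu=O(d^{-1/2})$. Passing to subsequences, we may assume the latter, and by (3) also that $\sqrt d\,r_g\to s$.

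For $|s|\le2$, Lemma 4 gives $R\ge(1+\rho_s)/(1-\rho_s)-o(1/d)$, which expands to the bound in (a). For $|s|>2$, use (3) for one extreme eigenvalue and Lemma 4 for the other. Without the tree-like assumption, we still have $\mu\ge\rho_s-o(1/d)$ and $\mu\ge|r_g|$. For both $R$ and $\mu$, the bound is smallest exactly at $s=-2$. This gives the bounds and the last assertion in (b).

For (c), let $S$ be $\sqrt d\,P$ restricted to functions of mean zero. Optimality and Lemma 4 give $\|S\|\le2+o(1)$. Since $\langle\hat gS\hat g\rangle\to-2$, it follows that $\|S\hat g+2\hat g\|\to0$. Put $\psi_0=\hat f-\langle\hat f\hat g\rangle\hat g$, so that $\|\psi_0\|^2\to1-\alpha^2$. Then
$$\sqrt d\,r_f=-2\alpha^2+\langle\psi_0S\psi_0\rangle+o(1).$$
The middle term has modulus at most $2(1-\alpha^2)+o(1)$, which gives the stated interval. ∎

### 4.3 Attaining the bounds

*Proof of attainment in Theorem 2.* Take a block sequence, and regard $w$ and $g$ as functions on its classes, with weights $q_a=h_a/(pd)$. Put $\eta=(p/\sqrt d)^{1/2}$, so that $d^{-1/4}\le\eta\to0$. Define
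$$S_{ab}=(1-\eta)(s\,\hat g_a\hat g_b+s'\psi_a\psi_b),\qquad(Sf)_a=\sum_bS_{ab}q_bf_b.$$

For (a) and (b) take $s'=0$. For (c) with $\alpha^2<1$, take $s=-2$ and any $|s'|\le2$. In that case obtain $\psi$ by truncating $\psi_0$ at $\pm d^{1/20}$, orthogonalizing against $1$ and $\hat g$, and normalizing. Uniform integrability of $f^2$ gives $\|\psi_0-\sqrt{1-\alpha^2}\,\psi\|\to0$.

In all cases $S1=0$ and $S_{ab}=O(d^{1/10})$. Therefore
$$B^0_{ab}=\frac{h_ah_b}{pd}\Big(1+\frac{S_{ab}}{\sqrt d}\Big)$$
is nonnegative and has row sums $h_a$. Round it to $B$. On functions constant on classes, any lift acts by
$$Pf=\langle f\rangle+Sf/\sqrt d+Ef.\tag{14}$$
The error $E$ is self-adjoint, with absolute row sums $O(p/d)=O(\eta^2/\sqrt d)$. Hence $\sqrt d\,r_g\to s$, and in case (c),
$$\sqrt d\,r_f\to-2\alpha^2+s'(1-\alpha^2).$$

If $|s|\le2$, the nontrivial eigenvalues of (14) eventually have modulus at most $(2-\eta)/\sqrt d<\rho_s$. If $|s|>2$, one of them is $(s+o(1))/\sqrt d$ and the others are $o(d^{-1/2})$.

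For the remaining eigenvalues, put $x=1-Sg/\sqrt d$. Uniformly over the classes,
$$g/x=g+g\,Sg/\sqrt d+O(d^{-4/5}).$$
So (14) gives
$$x+P(g/x)=2+\langle gSg\rangle/\sqrt d+o(d^{-1/2}),\qquad\langle gSg\rangle\to\kappa s.$$
With $y=g/(x\sqrt d)$, this says that $1/y_a+(By)_a=h_a(\rho_s+o(1/d))$. Lemma 1 now supplies simple tree-like lifts in which all remaining eigenvalues of $P$ have modulus at most $\rho_s+o(1/d)$. These lifts attain the stated values. ∎

This also answers the question of di Bernardo et al. (2005) about $\lambda_N$ in the present regime. Among tree-like families with $\mu=O(d^{-1/2})$ and $\sqrt d\,r_g\to s$, the least value of $\lambda_N-1$ is $\rho_s+o(1/d)$ for $s\ge-2$. For $s<-2$ it is $(|s|+o(1))/\sqrt d$. Negative correlation thus narrows the spectrum equally at both ends, until an isolated eigenvalue escapes at the top.

## 5 Scale free networks

Consider a degree distribution proportional to $k^{-\gamma}$, with $\gamma>2$ and growing minimum degree. Its profile is a Pareto law of index $\zeta=\gamma-2$, with
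$$\mathbb Ew^j=\frac{\zeta\,w_0^j}{\zeta-j}\quad(j<\zeta),\qquad w_0=\frac\zeta{\zeta+1}.$$

For $\gamma>3$, if $\langle w\rangle\to\mathbb Ew$, the earlier bound (2) corresponds to the constant $2\,\mathbb E\sqrt w/\mathbb Ew$. Since $w$ and $\sqrt g$ are negatively correlated, this is strictly below $2\,\mathbb E\sqrt g\le c_*$. For $\gamma\le3$, the constant given by (2) is zero.

At $\gamma=3$, for example, $g$ is uniform on $(0,2]$. For $t=1/3$, integration gives $\theta^2=28/27$ and $H(t)=51/56$. Taking $m^2=45/56$ in (5) and using (6),
$$1.88<\frac{4\sqrt2}3\le c_*\le\frac{16}{\sqrt{70}}<1.92.$$

The moments give $\kappa=1/(\gamma(\gamma-2))$. The least eigenratio of tree-like scale free networks is therefore
$$R=1+\frac4{\sqrt d}+\frac1d\Big(8-\frac4{\gamma(\gamma-2)}+o(1)\Big).$$
With optimal mixing, greater heterogeneity improves synchronizability.

Finally, let $\gamma>4$ and $\langle w^2\rangle\to\mathbb Ew^2$, so that $f(w)=w$ is admissible. The moments give $\alpha^2=1-4/\zeta^2$. By Theorem 2(c), the possible limits of $\sqrt d\,r$ among optimal families form exactly the interval
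$$\Big[-2,\ -2+\frac{16}{(\gamma-2)^2}\Big].$$
For $\gamma>2+2\sqrt2$, all such families eventually have $r<0$. For $4<\gamma<2+2\sqrt2$, some have $r>0$, although all have $r_g<0$. The quantity selected by the optimization is the correlation of inverse degrees.

## 6 Conclusions

For degree normalized coupling, negative degree correlation is necessary for optimal synchronizability. Maximizing $\lambda_2$ produces a correlation of order one, and the optimum is given by (5). Minimizing the eigenratio selects $r_g\sim-2/\sqrt d$, and stronger disassortativity is harmful.

The results are asymptotic, with $N$ growing much faster than $d$, and they do not cover unweighted coupling. The bounds on $\lambda_2$ and $\mu$ hold for arbitrary wirings, while those on $R$ assume few short odd cycles. In Theorem 2, optimality is meant to the stated order, and attainment is proved for block sequences. Whether the assumptions on odd cycles and block sequences can be removed remains open.

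## References

Atay, F. M., Bıyıkoğlu, T. & Jost, J. (2006), *Physica D* **224**, 35–41.

Barahona, M. & Pecora, L. M. (2002), *Phys. Rev. Lett.* **89**, 054101.

Bordenave, C. & Collins, B. (2019), 'Eigenvalues of random lifts and polynomials of random permutation matrices', *Ann. of Math.* **190**, 811–875.

Chavez, M., Hwang, D.-U., Martinerie, J. & Boccaletti, S. (2006), *Phys. Rev. E* **74**, 066107.

Chung, F. (1997), *Spectral Graph Theory*, American Mathematical Society.

Chung, F. (2016), 'A generalized Alon–Boppana bound and weak Ramanujan graphs', *Electron. J. Combin.* **23**(3), P3.4.

di Bernardo, M., Garofalo, F. & Sorrentino, F. (2005), 'Synchronizability and synchronization dynamics of weighed and unweighed scale free networks with degree mixing', arXiv:cond-mat/0504335.

Donetti, L., Hurtado, P. I. & Muñoz, M. A. (2008), 'Network synchronization: optimal and pessimal scale-free topologies', *J. Phys. A* **41**, 224008.

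Greenberg, Y. (1995), PhD thesis, Hebrew University of Jerusalem.

Jost, J. & Joy, M. P. (2002), *Phys. Rev. E* **65**, 016201.

Lehner, F. (1999), *Amer. J. Math.* **121**, 453–486.

Litvak, N. & van der Hofstad, R. (2013), *Phys. Rev. E* **87**, 022801.

Motter, A. E., Zhou, C. & Kurths, J. (2005), *Phys. Rev. E* **71**, 016116.

Newman, M. E. J. (2002), *Phys. Rev. Lett.* **89**, 208701.

Nilli, A. (1991), *Discrete Math.* **91**, 207–210.

Pecora, L. M. & Carroll, T. L. (1998), *Phys. Rev. Lett.* **80**, 2109.

Rogers, T., Pérez Vicente, C., Takeda, K. & Pérez Castillo, I. (2010), *J. Phys. A* **43**, 195002.

Wang, Y. & Zhang, X.-D. (2022), 'On weighted spectral radius of unraveled balls and normalized Laplacian eigenvalues', arXiv:2209.10883.

Wormald, N. C. (1999), 'Models of random regular graphs', in *Surveys in Combinatorics*, Cambridge University Press, 239–298.

Young, S. J. (2022), 'The weighted spectrum of the universal cover and an Alon–Boppana result for the normalized Laplacian', *J. Comb.* **13**, 23–40.
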